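\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\def\cA{{\cal A}} \def\cD{{\cal D}} \def\cH{{\cal H}} \def\cK{{\cal K}}
\def\cM{{\cal M}} \def\cN{{\cal N}} \def\cQ{{\cal Q}} \def\cR{{\cal R}}
\def\cS{{\cal S}} \def\cT{{\cal T}} \def\fA{{\mathfrak A}}
\def\bC{{\mathbb C}} \def\bR{{\mathbb R}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\no}[1]{\par\medskip\noindent(#1)\ }

\begin{document}
\begin{center}
{\Large\bf Energy Tails, the Split Property\\[6pt]
and Universal Distillation in Quantum Field Theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip
{\small
{\bf Abstract.} We determine how fast the energy distribution of a quantum field
state must decay in order to force distillability between spacelike separated
regions. Let $w$ be concave and non-decreasing. In every theory with the split
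property, all states with a finite expectation value of $e^{w(H)}$ are
1-distillable if and only if $\int_1^\infty w(E)E^{-2}dE=\infty$. If the integral
converges, the domain of $e^{w(H)}$ contains exact product vectors; in particular,
the split property by itself yields product states of finite energy. If it diverges
and a standard compactness condition holds, one and the same local filter extracts
an almost perfect singlet from all states obeying a given bound on that expectation
value. Thermal equilibrium states can be included.}

\section{Introduction}
The vacuum of a relativistic quantum field is entangled over any distance, and this
entanglement can be put to use. Verch and Werner \cite{VW} showed that local
filtering of a single copy of the vacuum produces a pair of qubits arbitrarily close
to the singlet state, however small and remote the two laboratories are. The same
holds for relativistic thermal equilibrium states and for a dense set of vector
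states. These results are the subject of the last section of Verch's article
\cite{V}, where they appear as Theorem (4.3) and Remark (4.4).

Two questions are left open there. The first is which physical property of a state
enforces distillability. The argument of \cite{VW} applies to every state with the
Reeh-Schlieder property, hence to vectors of bounded energy and to vectors analytic
for the Hamiltonian $H$ \cite{Bo68,SVW}. On the other side, the split property
provides normal product states \cite{Bu74,BDF}, but the known constructions say
nothing about their energy. Sanders \cite{Sa23} drew attention to this gap and
constructed separable Hadamard states for the free scalar field. We know of no
corresponding result for general theories.

The second question concerns the protocol. The filter of \cite{VW} is adapted to the
input state and typically succeeds with a minute probability. A minute change of the
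input could therefore spoil the output, and it is not clear that an experimenter
with incomplete knowledge of the state can distill anything.

We answer both questions in a model-independent setting. The dividing line is given
by the integral $\int_1^\infty w(E)E^{-2}dE$ from the theory of quasi-analytic
functions. For example, a finite expectation value of $\exp(H/\log H)$ enforces
1-distillability (the exponents are meant at large energies). By contrast, for each
$\gamma>0$ every split theory has product vectors with a finite expectation value of
$\exp(H/(\log H)^{1+\gamma})$. On the distillable side of the line, the filter can
be chosen without knowledge of the state.

Section 2 introduces the relevant classes of states. In Section 3 we prove a
Reeh-Schlieder theorem which is uniform over such a class. Section 4 contains the
construction of product vectors, which is the main technical step. In Section 5 we
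draw the conclusions for distillability, Theorems (5.2) and (5.3). Earlier work is
compared with ours in the remarks following the theorems.

\section{From Energy Bounds to Quasi-Analytic States}
As in \cite{V}, a theory in vacuum representation is a family of von Neumann
algebras $\cR(O)$ on a Hilbert space $\cH$, indexed by the non-void bounded open
regions $O\subset\bR^4$. We assume $\dim\cH>1$ and the following properties.
\begin{itemize}
\item[{\bf a)}] {\bf Isotony:} $\cR(O_1)\subset\cR(O_2)$ for $O_1\subset O_2$.
\item[{\bf b)}] {\bf Covariance:} There is a continuous unitary representation
$U(x)=e^{iP\cdot x}$ of the translations, and $\alpha_x={\rm Ad}\,U(x)$ maps
$\cR(O)$ onto $\cR(O+x)$.
\item[{\bf c)}] {\bf Locality:} Algebras of causally separated regions commute.
\item[{\bf d)}] {\bf Spectrum condition and vacuum:} The spectrum of $P$ lies in the
closed forward cone $\overline V_+$. Up to a phase there is exactly one
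$U$-invariant unit vector $\Omega$.
\item[{\bf e)}] {\bf Cyclicity:} $\bigcup_O\cR(O)\Omega$ is dense in $\cH$.
\item[{\bf f)}] {\bf Additivity:} $\cR(O)\subset\bigvee_i\cR(O_i)$ if
$O\subset\bigcup_iO_i$.
\end{itemize}
We fix an inertial frame, put $H=P_0$, and write $\alpha_t$ for the time
translations. The notation $O_1\Subset O_2$ means $\overline{O_1}\subset O_2$.

Two classical consequences of a)--f) will be used. First, $\Omega$ is cyclic and
separating for every $\cR(O)$ \cite{RS,Haag}. Secondly, if $O_1\Subset O_2$ are
double cones, then every non-zero projection in $\cR(O_1)$ is the range projection
of an isometry in $\cR(O_2)$ ({\it Borchers' property} \cite{Bo67}). By e) and f) no
local algebra is trivial. Hence every $\cR(O)$ contains two isometries with
complementary ranges, and therefore a unital copy of $B(\bC^n)$ for each $n$.

The next two conditions are assumed only where this is stated.
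\begin{itemize}
\item[{\bf g)}] {\bf Split property:} For double cones $O_1\Subset O_2$ there is a
type I factor $\cN$ with $\cR(O_1)\subset\cN\subset\cR(O_2)$.
\item[{\bf h)}] {\bf Compactness:} For every $E$ and $O$, the restrictions to
$\cR(O)$ of the density matrix states with energy at most $E$ form a
norm-precompact set.
\end{itemize}
Condition g) follows from energy nuclearity \cite{BDF}, and h) is the condition of
Fredenhagen and Hertel \cite{BP,Dy}. The massive free scalar field satisfies both
\cite{Bu74,BP,Dy}.

Let $\fA$ be the norm closure of $\bigcup_O\cR(O)$. A state $\omega$ on $\fA$ is
{\it locally normal} if it is normal on every $\cR(O)$. In its GNS triple
$(\pi_\omega,\cH_\omega,\Omega_\omega)$ the representation is then normal on every
$\cR(O)$. We say that $\omega$ has the {\it Reeh-Schlieder property} if
$\pi_\omega(\cR(O))\Omega_\omega$ is dense in $\cH_\omega$ for all $O$.

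A {\it weight} is a non-decreasing function $w:[0,\infty)\to[0,\infty)$. Concave
weights are understood to be continuous with $w(0)=0$. We put
\[ I(w)=\int_1^\infty\frac{w(E)}{E^2}\,dE. \tag{2.1} \]
Our Fourier convention is $\hat f(z)=\int f(t)e^{izt}dt$. Fix a Schwartz function
$u$ with $\|u\|_1=1$ and ${\rm supp}\,\hat u\subset(-1,0)$. For a local operator
$B$ and $E\in\bR$, let
\[ B_E=\int u(t)e^{iEt}\alpha_t(B)\,dt. \tag{2.2} \]
The truncated weak integrals are local and converge in norm. Thus $B_E\in\fA$,
$\|B_E\|\le\|B\|$, and (2.2) remains valid in the GNS representation of any locally
normal state. For $E\ge0$ the operator $B_E$ lowers the energy by at least $E$.

\no{2.3}{\bf Definition} For a weight $w$ and $C>0$, let $\cQ(w,C)$ be the set of
locally normal states with
\[ \omega(B_E^*B_E)\le Ce^{-w(E)}\|B\|^2\quad
   \text{for all local $B$ and all $E\ge0$.} \]
If $I(w)=\infty$, these states are called {\it quasi-analytic}. A set $\cS$ of
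locally normal states is {\it uniformly normal} if
$\sup_{\omega\in\cS}\omega(Q_k)\to0$ for every $O$ and every sequence of
projections $Q_k\searrow0$ in $\cR(O)$.

\medskip
The following remarks supply the examples.

\no{2.4} Let $\cD(w,C)$ be the set of density matrix states on $\cH$ with
$\tr(\rho\,e^{w(H)})\le C$, and let $\cD(w)=\bigcup_C\cD(w,C)$. Since $H\ge0$, we
have $B_E=B_E1_{[E,\infty)}(H)$. Markov's inequality then gives
$\cD(w,C)\subset\cQ(w,C)$.

\no{2.5} Let $\omega$ be a locally normal KMS state for $\alpha_t$ at inverse
temperature $\beta$, and let $L_\omega$ generate the time translations on
$\cH_\omega$. Then
$\pi_\omega(B_E)\Omega_\omega=\hat u(E+L_\omega)\pi_\omega(B)\Omega_\omega$, and the
KMS condition gives
$\|e^{-\beta L_\omega/2}\pi_\omega(B)\Omega_\omega\|^2=\omega(BB^*)$. Hence
$\omega\in\cQ(w,1)$ with $w(E)=\beta E$.

If $I(w)=\infty$, then also $I(\min\{w,\beta E\})=\infty$. Indeed, either
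$w(E)\le\beta E$ for all large $E$, or there are arbitrarily large $E_k$ with
$w(E_k)>\beta E_k$, and each interval $[E_k,2E_k]$ contributes at least $\beta/2$.
So $\cD(w,C)$ and all locally normal KMS states of temperature at most $1/\beta$
lie in one common quasi-analytic class.

\no{2.6} A set of locally normal states is uniformly normal if its restrictions to
each $\cR(O)$ are norm-precompact. In particular, finite sets are uniformly normal.
Under h), $\cD(w,C)$ is uniformly normal whenever $w$ is unbounded. For with
$\Pi=1_{[0,E]}(H)$ we have
\[ \tr(\rho Q_k)^{1/2}\le\tr(\Pi\rho\Pi\,Q_k)^{1/2}+(Ce^{-w(E)})^{1/2}, \]
and for fixed $E$ the first term on the right tends to zero uniformly in $\rho$.

\section{The Reeh-Schlieder Theorem and Uniform Local Approximation}
Definition (2.3) involves the time translations only. Spatial directions will be
reached through the timelike tube theorem of Borchers and Araki \cite{Bo61,Ar}. We
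include a proof of the form we need. It uses the analytic discs familiar from the
edge-of-the-wedge theorem.

\no{3.1}{\bf Lemma} {\it Put $\cT_\vartheta=\bigvee_{|t|\le\vartheta}\alpha_t(\cR(O))$.
Every local algebra is contained in $\cT_\vartheta$ for some $\vartheta>0$.}

\begin{proof}
Choose a region $O_1$ and $r>0$ with $O_1+(0,\boldsymbol x)\subset O$ for
$|\boldsymbol x|\le r$. Let $B\in\cR(O_1)$ and $X\in\cT_\vartheta'$, and let
$\phi,\psi$ be vectors of bounded energy. By d), the functions
\[ F_+(x)=\langle\phi,X\alpha_x(B)\psi\rangle,\qquad
   F_-(x)=\langle\phi,\alpha_x(B)X\psi\rangle \]
extend continuously to $\bR^4\pm i\overline V_+$, holomorphically in the interior.
They agree on the cylinder $|x^0|\le\vartheta$, $|\boldsymbol x|\le r$.

Fix $\boldsymbol a\in\bR^3$ with $0<|\boldsymbol a|<\vartheta/2$. For complex
$\lambda$ with $|\lambda|<\vartheta/(2|\boldsymbol a|)$, put
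\[ f_\lambda(\zeta)=F_\pm\big(\vartheta\zeta,\lambda(1-\zeta^2)\boldsymbol a\big)
   \qquad(\pm\im\zeta>0). \]
The argument lies in the appropriate open tube if $|\zeta|=1$, because then
$|1-\zeta^2|=2|\im\zeta|$. For real $\lambda$ it does so whenever $|\zeta|\le1$,
because $|\im(1-\zeta^2)|\le2|\im\zeta|$. Consequently
\[ \Gamma(\lambda,\zeta)=\frac1{2\pi i}\oint_{|\xi|=1}
   \frac{f_\lambda(\xi)}{\xi-\zeta}\,d\xi \]
is holomorphic in $\lambda$ and in $\zeta$ for $|\zeta|<1$.

If $\lambda$ is real and $|\lambda\boldsymbol a|\le r$, the real diameter of the
disc is mapped into the cylinder. By Morera's theorem $f_\lambda$ is then
holomorphic on the disc, so $f_\lambda(\zeta)=\Gamma(\lambda,\zeta)$. For fixed
non-real $\zeta$ both sides are real analytic in $\lambda$, and so the identity
persists at $\lambda=1$. Letting $\zeta\to0$ from above and from below gives
$F_+(0,\boldsymbol a)=F_-(0,\boldsymbol a)$.

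Thus $\cR(O_1+(0,\boldsymbol a))\subset\cT_\vartheta$, and hence
$\cR(O_1+(s,\boldsymbol a))\subset\cT_{\vartheta+|s|}$. Finitely many translates of
$O_1$ cover any bounded region, so f) finishes the proof.
\end{proof}

We also need the gap theorem of Levinson and Beurling \cite[Ch.~VII]{Ko}. It states
that a finite complex measure $\mu$ on $\bR$ with
\[ \int_1^\infty\log\frac1{|\mu|([E,\infty))}\,\frac{dE}{E^2}=\infty \]
is zero if its Fourier transform vanishes on a non-void open interval.

\no{3.2}{\bf Proposition} {\it If $I(w)=\infty$, every $\omega\in\cQ(w,C)$ has the
Reeh-Schlieder property.}

\begin{proof}
Write $\pi=\pi_\omega$. For local $B$ and $\phi\in\cH_\omega$, consider the bounded
continuous function $F(t)=\langle\phi,\pi(\alpha_t(B))\Omega_\omega\rangle$. We
claim that $F=0$ if $F$ vanishes on an open interval. We have
\[ |\widehat{uF}(E)|=|\langle\phi,\pi(B_E)\Omega_\omega\rangle|
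   \le{\rm const}\cdot e^{-w(E)/2}\qquad(E\ge0). \]
If $k\in C_0^\infty(\bR)$ has sufficiently small support, then $k*(uF)$ still
vanishes on an interval. The measure $\mu=\hat k\,\widehat{uF}\,dE$ is finite and
obeys $|\mu|([E,\infty))\le{\rm const}\cdot e^{-w(E)/2}$. By the gap theorem
$k*(uF)=0$. Since $k$ is arbitrary, $uF=0$. The function $u$ is entire and non-zero,
and the claim follows.

Now let $\phi$ be orthogonal to $\pi(\cR(O))\Omega_\omega$. Let $O_0\Subset O$ and
$B_1,\dots,B_n\in\cR(O_0)$. The expression
\[ \big\langle\phi,\pi\big(\alpha_{s_1}(B_1\alpha_{s_2}(B_2\cdots
   \alpha_{s_n}(B_n)\cdots))\big)\Omega_\omega\big\rangle \]
vanishes for small $s_1,\dots,s_n$. In each single variable it is a function of the
type just considered. Releasing the variables one after the other, we find that it
vanishes identically. Hence $\phi$ is orthogonal to $\pi(A)\Omega_\omega$ for all
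$A$ in the $*$-algebra generated by the time translates of $\cR(O_0)$. Lemma (3.1)
and local normality extend this to all local $A$. Therefore $\phi=0$.
\end{proof}

The approximating operator furnished by the Reeh-Schlieder property depends on the
state. The next theorem removes this dependence. We write $|Y|^2=Y^*Y$.

\no{3.3}{\bf Theorem} {\it Let $I(w)=\infty$, and let $\cS\subset\cQ(w,C)$ be
uniformly normal. For every region $O$, every $X\in\fA$ and every $\eta>0$ there is
an $A\in\cR(O)$ such that}
\[ \omega(|A-X|^2)<\eta^2\quad\text{\it for all }\omega\in\cS. \]

\begin{proof}
Let $\overline\cS$ be the weak$^*$-closed convex hull of $\cS$ in the state space of
$\fA$. It is compact. For projections $Q_k\searrow0$ in a local algebra, the
supremum of $\omega(Q_k)$ over $\overline\cS$ equals that over $\cS$. So each
$\omega\in\overline\cS$ is countably additive on the projections of each local
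algebra. These algebras have a separating vector, hence are $\sigma$-finite, and
$\omega$ is locally normal. The inequalities in (2.3) are preserved under convex
combinations and weak$^*$ limits. Thus $\overline\cS\subset\cQ(w,C)$.

By Proposition (3.2), the open sets $\{\omega:\omega(|A-X|^2)<\eta^2\}$, with
$A\in\cR(O)$, cover $\overline\cS$. Choose a finite subcover belonging to
$A_1,\dots,A_m$. The compact convex set
\[ \big\{\big(\omega(|A_i-X|^2)\big)_{i=1}^m:\omega\in\overline\cS\big\}\subset\bR^m \]
is disjoint from $[\eta^2,\infty)^m$. A strictly separating hyperplane yields
numbers $\lambda_i\ge0$ with $\sum_i\lambda_i=1$ and
$\sum_i\lambda_i\omega(|A_i-X|^2)<\eta^2$ on all of $\overline\cS$. Put
$A=\sum_i\lambda_iA_i$ and use $|A-X|^2\le\sum_i\lambda_i|A_i-X|^2$.
\end{proof}

\no{3.4} Proposition (3.2) is close to known results. Junglas \cite{Ju} obtained the
Reeh-Schlieder property of locally normal KMS states from Borchers' theorem on
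timelike tubes, and our proof follows that route. J\"akel \cite{Ja} treated
relativistic KMS states without assuming local normality. In the Wightman setting,
Sanders \cite[Sec.~5.4.2]{Sa08} already replaced analyticity by quasi-analyticity,
in the form of a microlocal spectrum condition. The merit of (2.3) for our purposes
is that its inequalities survive mixing and limits. The last step in the proof of
Theorem (3.3) is the usual minimax argument.

\no{3.5} Take for $X$ a unitary localized far away from $O$. Theorem (3.3) says that
a single selective operation in $O$ imitates $X$ on an unknown state from $\cS$.
This does not permit signalling, since the distant observer has to be told whether
the operation succeeded.

\section{The Split Property and Product Vectors with Small Energy Tails}
We turn to the other side of the dividing line.

\no{4.1}{\bf Theorem} {\it Assume the split property. Let $O\Subset\hat O$ be double
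cones, and let $w$ be a concave weight with $I(w)<\infty$. For any unit vectors
$\psi_1,\psi_2\in\cH$ and any $\epsilon>0$ there are unit vectors
$\chi_1,\chi_2,\Psi\in\cH$ such that $\|\chi_i-\psi_i\|<\epsilon$,
$\Psi\in\dom e^{w(H)}$, and}
\[ \langle\Psi,ab\Psi\rangle=\langle\chi_1,a\chi_1\rangle\langle\chi_2,b\chi_2\rangle,
   \qquad a\in\cR(O),\ b\in\cR(\hat O)'. \]

The idea is as follows. The split property gives an isometry $W:\cH\otimes\cH\to\cH$
which intertwines $a\otimes b$ and $ab$, but whose energy transfer is unknown. An
average $V$ of $W$ over short times is still an intertwiner and transfers little
energy. However, $V$ is no longer isometric, and the defect $1-V^*V$ reintroduces
correlations. We make the defect small in norm by a compression which acts on each
tensor factor separately. Then we remove it exactly by solving a quadratic operator
equation.

Three lemmas prepare this. Replacing $w(E)$ by $w(E)+\sqrt E$, we assume for the
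rest of this section that $w$ is strictly increasing and $w(E)\ge\sqrt E$. Note that
$w$ is subadditive and that $w(E)/E$ decreases to $0$. The first lemma is Ingham's
construction \cite{In}.

\no{4.2}{\bf Lemma} {\it For any $\lambda,\delta>0$ there is an
$h\in C_0^\infty(-\delta,\delta)$ with $h\ge0$, $\int h=1$ and
$|\hat h(z)|\le{\rm const}\cdot e^{\delta|\im z|-\lambda w(|z|)}$ for all $z\in\bC$.}

\begin{proof}
Define $E_j$ by $\lambda w(E_j)=j$ for $j=1,2,\dots$, and put $a_j=e/E_j$. Then
$\sum_j1/E_j=\int_0^\infty\lfloor\lambda w(E)\rfloor E^{-2}dE<\infty$. Choose $j_0$
with $\sum_{j\ge j_0}a_j<\delta$. Let $h$ be the convolution of the uniform
probability densities on $[-a_j,a_j]$, $j\ge j_0$, so that
$\hat h(z)=\prod_{j\ge j_0}\sin(a_jz)/(a_jz)$. The $j$th factor is bounded by
$e^{a_j|\im z|}\min\{1,(a_j|z|)^{-1}\}$. The minimum is at most $1/e$ when
$E_j\le|z|$, and this holds for at least $\lambda w(|z|)-j_0$ of the indices. The
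bound follows, and it implies that $h$ is smooth.
\end{proof}

A function as in (4.2) with $\lambda=2$ will be called a {\it mollifier}. For the
next two lemmas, let $H\ge0$ be any selfadjoint operator on a Hilbert space $\cK$.
Put $N=\lfloor H\rfloor$ and $h*Y=\int h(t)e^{itH}Ye^{-itH}dt$ for $Y\in B(\cK)$.
For $\Lambda\ge1$ and $r>0$, define
\begin{gather*}
 \varphi_{\Lambda,r}(E)=\min\{w(E+\Lambda)-w(\Lambda),\,r\},\qquad
 Y^{\Lambda,r}=e^{\varphi_{\Lambda,r}(N)}\,Y\,e^{-\varphi_{\Lambda,r}(N)},\\
 d_\Lambda(Y)=\sup_{r>0}\|Y^{\Lambda,r}-Y\|.
\end{gather*}
We call $Y$ {\it tame} if $d_\Lambda(Y)\to0$ as $\Lambda\to\infty$. Since
$Y\mapsto Y^{\Lambda,r}$ is multiplicative, the tame operators form a unital
algebra. If $d_\Lambda(Y)<\infty$ for some $\Lambda$, then $Y$ leaves
$\dom e^{w(H)}$ invariant. This follows by monotone convergence in $r$, because
$w(N+\Lambda)-w(\Lambda)$ and $w(H)$ differ by a bounded operator.

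\no{4.3}{\bf Lemma} {\it Let $h$ be a mollifier, $Y\in B(\cK)$ and $X=h*Y$. Then $X$
is tame. If $Y=Y^*$, there is a $\lambda>0$ such that $g(X)$ is tame for every
$g\in C_0^\infty(\bR)$ with $|\hat g(s)|\le{\rm const}\cdot e^{-\lambda w(|s|)}$ on
$\bR$.}

\begin{proof}
Let $\Pi_j=1_{[j,j+1)}(H)$. On the Banach space $\Pi_{j+k}B(\cK)\Pi_j$ the map
${\rm ad}\,H$ is bounded, with $\|{\rm ad}\,H-k\|\le1$, and $h*$ acts there as
$\hat h({\rm ad}\,H)$. Cauchy's formula on the circle $|z-k|=2$ and the
subadditivity of $w$ give
\[ \|\Pi_{j+k}X\Pi_j\|\le2\|Y\|\sup_{|z-k|=2}|\hat h(z)|\le c\,e^{-2w(|k|)}, \]
with $c$ independent of $j$ and $k$. By concavity,
\[ |\varphi_{\Lambda,r}(j+k)-\varphi_{\Lambda,r}(j)|
   \le w(|k|+\Lambda)-w(\Lambda)\le\min\{w(|k|),\,|k|\,w(\Lambda)/\Lambda\}. \]
For fixed $k$, the norm of a sum over $j$ of blocks in $\Pi_{j+k}B(\cK)\Pi_j$ is the
supremum of their norms. Using $|e^x-1|\le|x|e^{|x|}$ and summing over $k$, we get
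\[ d_\Lambda(X)\le M\,\frac{w(\Lambda)}\Lambda,\qquad
   M=c\sum_{k\in\mathbb Z}|k|e^{-w(|k|)}<\infty. \]
So $X$ is tame.

Now let $Y$, and hence $X$, be selfadjoint. The Dyson expansion of
$(e^{isX})^{\Lambda,r}=\exp(isX^{\Lambda,r})$ around the unitary group $e^{isX}$
gives
\[ d_\Lambda(e^{isX})\le e^{M|s|w(\Lambda)/\Lambda}-1. \]
This tends to zero as $\Lambda\to\infty$. For $\Lambda\ge|s|$ it also gives
$\|(e^{isX})^{\Lambda,r}\|\le e^{Mw(|s|)}$. For $1\le\Lambda<|s|$ we have
$0\le\varphi_{\Lambda,r}-\varphi_{|s|,r}\le w(|s|)$, and therefore
\[ \|(e^{isX})^{\Lambda,r}\|\le e^{w(|s|)}\|(e^{isX})^{|s|,r}\|\le e^{(M+1)w(|s|)}. \]
Thus $d_\Lambda(e^{isX})\le2e^{(M+1)w(|s|)}$ for all $s$ and all $\Lambda\ge1$. Take
$\lambda=M+2$ and apply dominated convergence to
$g(X)=(2\pi)^{-1}\int\hat g(s)e^{-isX}ds$.
\end{proof}

\no{4.4}{\bf Lemma} {\it Let $D,G,G_0$ be tame selfadjoint operators with
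$\|G_0\|\le1$ and $G_0G=G$. Suppose that $Z=G_0(1-D)G_0$ has norm at most $1/16$.
Then the unital $C^*$-algebra generated by $D,G,G_0$ contains an operator $Y$ which
leaves $\dom e^{w(H)}$ invariant and satisfies $Y^*DY=G^2$.}

\begin{proof}
For operators $Z_1,Z_2$ with $\|Z_1\|\le1/8$ and $\|Z_2\|\le2$, consider the map
\[ L\mapsto\tfrac12\big[(1+L)Z_1(1+L)-LZ_2L\big]. \]
On the ball $\|L\|\le1/4$ its values have norm at most $41/256<1/4$, and its
Lipschitz constant is at most $21/32$. Take $Z_1=Z$ and $Z_2=G_0^2$. The iterates
$L_n$ starting from $0$ are selfadjoint, and they converge in norm to a solution of
\[ (1+L)Z(1+L)=2L+LG_0^2L. \]
By tameness there is a $\Lambda$ with $\|Z^{\Lambda,r}\|\le1/8$ and
$\|(G_0^2)^{\Lambda,r}\|\le2$ for all $r$. The $L_n^{\Lambda,r}$ are the iterates
belonging to this pair of operators, so they have norm at most $1/4$. Hence
$d_\Lambda(L)\le1/2$, and $Y=G_0(1+L)G$ leaves $\dom e^{w(H)}$ invariant. Finally,
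$G_0G=G=GG_0$ implies
\begin{align*}
 Y^*DY&=G(1+L)(G_0^2-Z)(1+L)G\\
 &=G\big[1+2L+LG_0^2L-(1+L)Z(1+L)\big]G=G^2. \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem (4.1)]
By density we may assume that $\psi_1,\psi_2$ have bounded energy. Choose double
cones $O=O_0\Subset O_1\Subset\dots\Subset O_9=\hat O$ and put $\cA_j=\cR(O_j)$.
Choose $\delta>0$ so that
\[ \alpha_t(\cA_j)\subset\cA_{j+1}\quad\text{and}\quad
   \cA_j\subset\alpha_t(\cA_{j+1})\qquad(|t|\le\delta,\ 0\le j\le8). \]
On $\cH\otimes\cH$ we use the Hamiltonian $H_2=H\otimes1+1\otimes H$.

\smallskip
{\it Step 1: A tame intertwiner.} We first recall the construction of $W$
\cite{Bu74,DL}. By g), the functional
$ab\mapsto\langle\Omega,a\Omega\rangle\langle\Omega,b\Omega\rangle$ extends to a
normal state on $\cA_4\vee\cA_5'$. This algebra commutes with the algebra of a small
region inside $O_5$ and spacelike to $O_4$, so $\Omega$ is separating for it. The
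state is therefore induced by a vector $\Xi\in\cH$. Since $\Omega$ is cyclic for
$\cA_4$ and for $\cA_5'$, the formula $W(a\Omega\otimes b\Omega)=ab\,\Xi$ defines an
isometry $W:\cH\otimes\cH\to\cH$. It satisfies $W(a\otimes b)=abW$ for $a\in\cA_4$
and $b\in\cA_5'$.

For a mollifier $h$ supported in $(-\delta,\delta)$, to be fixed in Step 2, put
\[ V=\int h(t)\,e^{itH}We^{-itH_2}\,dt,\qquad D=V^*V. \]
Then $0\le D\le1$. The integrand intertwines for $a\in\alpha_t(\cA_4)$ and
$b\in\alpha_t(\cA_5)'$. Hence
\[ V(a\otimes b)=abV\quad\text{and}\quad[D,a\otimes b]=0
   \qquad(a\in\cA_3,\ b\in\cA_6'). \tag{4.5} \]
Apply Lemma (4.3) on $(\cH\otimes\cH)\oplus\cH$, with Hamiltonian $H_2\oplus H$, to
$W$ and to $W^*$. It shows that $D$ is tame and that $V$ maps $\dom e^{w(H_2)}$ into
$\dom e^{w(H)}$. As the support of $h$ shrinks to $\{0\}$, $V\to W$ strongly, and so
$\langle\xi,(1-D)\xi\rangle\to0$ for every fixed $\xi$.

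\smallskip
{\it Step 2: Compressing the defect.} Choose type I factors with
$\cA_1\subset\cN_1\subset\cA_2$ and $\cA_7\subset\cN_2\subset\cA_8$. Put
$\cM_1=\cN_1'$ and $\cM_2=\cN_2$. These are type I factors, and for
$|t|,|s|\le\delta$ we have
\[ \cA_3'\subset\alpha_t(\cM_1)\subset\cA_0',\qquad
   \cA_6\subset\alpha_s(\cM_2)\subset\cA_9. \]
By (4.5), $D$ commutes with $\alpha_t(\cM_1)'\otimes\alpha_s(\cM_2)'$. So $D$
belongs to the type I factor $\alpha_t(\cM_1)\,\bar\otimes\,\alpha_s(\cM_2)$ for all
such $t,s$.

Let $0<\kappa<1/4$. For $i=1,2$ choose finite sums $p_i=\sum_{m=1}^{n_i}p_i^m$ of
mutually orthogonal minimal projections of $\cM_i$ with
$\langle\psi_i,(1-p_i)\psi_i\rangle<\kappa$. Choose unit vectors
$\xi_i^m\in p_i^m\cH$. The projection $q=\alpha_t(p_1^m)\otimes\alpha_s(p_2^l)$ is
minimal in a factor containing $D$. Thus $q(1-D)q$ is a multiple of $q$, and
\[ \|(1-D)^{1/2}q\|^2=\langle\xi,(1-D)\xi\rangle,\qquad
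   \xi=e^{itH}\xi_1^m\otimes e^{isH}\xi_2^l. \]
Now fix $h$ so that, at $t=s=0$, these finitely many numbers are smaller than
$(16n_1n_2)^{-2}$. By continuity they remain so for $|t|,|s|\le\delta'$, with some
$0<\delta'\le\delta$. Summing over $m$ and $l$, we obtain
\[ \|(1-D)^{1/2}(\alpha_t(p_1)\otimes\alpha_s(p_2))\|\le1/16
   \qquad(|t|,|s|\le\delta'). \]
Let $h'$ be a mollifier supported in $(-\delta',\delta')$, and put $X_i=h'*p_i$. We
take the support so small that $\langle\psi_i,(1-X_i)\psi_i\rangle<\kappa$. Then
$0\le X_i\le1$, $X_1\in\cA_0'$, $X_2\in\cA_9$, and
\[ \|(1-D)^{1/2}(X_1\otimes X_2)\|\le1/16. \tag{4.6} \]

\smallskip
{\it Step 3: Removing the defect.} Choose $g,g_0\in C_0^\infty(\bR)$ with values in
$[0,1]$ such that $g=1$ on $[3/4,1]$, $g_0=1$ on ${\rm supp}\,g$, and
${\rm supp}\,g_0\subset(1/2,\infty)$. We obtain them by convolving indicator
functions of intervals with a function from Lemma (4.2). There we take $\lambda$ so
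large that Lemma (4.3) applies to both $X_1\otimes1=h'*(p_1\otimes1)$ and
$1\otimes X_2=h'*(1\otimes p_2)$. Then
\[ G=g(X_1)\otimes g(X_2),\qquad G_0=g_0(X_1)\otimes g_0(X_2) \]
are tame, and $G_0G=G$. Since $0\le g_0(x)/x\le2$, (4.6) gives
$\|(1-D)^{1/2}G_0\|\le1/4$. This means $\|G_0(1-D)G_0\|\le1/16$, so Lemma (4.4)
provides an operator $Y$ with $Y^*DY=G^2$. Like $D$, $G$ and $G_0$, it commutes with
$a\otimes b$ for $a\in\cA_0$ and $b\in\cA_9'$.

\smallskip
{\it Step 4: The product vector.} Put $\psi=\psi_1\otimes\psi_2$,
$\tilde\Psi=VY\psi$ and $\tilde\chi_i=g(X_i)\psi_i$. Then
$\tilde\Psi\in\dom e^{w(H)}$. For $a\in\cA_0$ and $b\in\cA_9'$, (4.5) yields
\begin{align*}
 \langle\tilde\Psi,ab\tilde\Psi\rangle
 &=\langle\psi,Y^*DY(a\otimes b)\psi\rangle
  =\langle\psi,G^2(a\otimes b)\psi\rangle\\
 &=\langle\tilde\chi_1,a\tilde\chi_1\rangle\langle\tilde\chi_2,b\tilde\chi_2\rangle.
\end{align*}
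On $[0,1]$ we have $(1-g(x))^2\le4(1-x)$, so
$\|\tilde\chi_i-\psi_i\|^2<4\kappa<1$. In particular
$\|\tilde\Psi\|=\|\tilde\chi_1\|\,\|\tilde\chi_2\|\ne0$. Normalizing the three
vectors and taking $\kappa$ small completes the proof.
\end{proof}

\no{4.7} The vacuum is separating for $\cR(O)$ and for $\cR(\hat O)'$, so all normal
states of these algebras are vector states. The product states of Theorem (4.1) are
therefore norm dense among all normal product states on $\cR(O)\vee\cR(\hat O)'$.
With $w(E)=\sqrt E$ they have finite energy moments of every order. No nuclearity
bound and no mass gap enter the proof.

\no{4.8} The closest earlier result is that of Sanders \cite{Sa23}. It concerns the
free scalar field, uses test functions of positive type to modify the two-point
function, and includes an explicit bound on the energy density, which our method
does not give. Theorem (4.1) holds in every split theory and reaches the optimal
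decay, as Proposition (3.2) shows.

Several of our tools have well-known ancestors. Conjugation by exponential weights
is due to Combes and Thomas \cite{CT}. A functional calculus based on the growth of
$e^{isX}$ goes back to Dixmier \cite{Di}. Lemma (4.4) is a variant, with control of
the energy, of a comparison lemma of R{\o}rdam \cite{Ro}.

\section{Relativistic Quantum Information Theory: Universal Distillation and its Limits}
Let Alice and Bob control the algebras of two causally separated regions
$O_{\rm A}$ and $O_{\rm B}$. For completely positive maps
$T:B(\bC^n)\to\cR(O_{\rm A})$ and $S:B(\bC^n)\to\cR(O_{\rm B})$, the selected
subensemble is described by
\[ \omega^{T,S}(x\otimes y)=\frac{\omega(T(x)S(y))}{\omega(T(1)S(1))}, \]
provided the denominator is non-zero. If $T(1)\le1$ and $S(1)\le1$, the denominator
is the probability of success. The first half of the following definition is
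Definition (4.1) of \cite{V}.

\no{5.1}{\bf Definition} A state $\omega$ is {\it 1-distillable} if for each
$\epsilon>0$ there are $T,S$ with $n=2$ and
$\|\omega^{T,S}-\omega_{\rm singlet}\|<\epsilon$. A set $\cS$ of states is
{\it universally 1-distillable} if for each $\epsilon>0$ one pair $T,S$ achieves this
for all $\omega\in\cS$, with $\inf_{\omega\in\cS}\omega(T(1)S(1))>0$.

\no{5.2}{\bf Theorem} {\it Let $I(w)=\infty$, and let $\cS\subset\cQ(w,C)$ be
uniformly normal. Let $\tau:B(\bC^n)\to\cR(O_{\rm A})$ and
$\sigma:B(\bC^n)\to\cR(O_{\rm B})$ be unital $*$-homomorphisms. Let $\omega_\phi$ be
the state of a unit vector $\phi\in\bC^n\otimes\bC^n$, and let $0<\epsilon<1$. Then
there are a contraction $K\in\cR(O_{\rm A})$ and a number $p>0$ such that
$T=K^*\tau(\,\cdot\,)K$ and $S=\sigma$ satisfy
\[ \omega(T(1)S(1))\ge p\quad\text{and}\quad
   \|\omega^{T,S}-\omega_\phi\|<\epsilon\qquad\text{for all }\omega\in\cS. \]
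In particular, $\cS$ is universally 1-distillable.}

\begin{proof}
The map $\iota(x\otimes y)=\tau(x)\sigma(y)$ is a unital, hence faithful,
representation of $B(\bC^n\otimes\bC^n)$ by local operators. By Borchers' property
there is a local isometry $X$ with $XX^*=\iota(|\phi\rangle\langle\phi|)$. It
satisfies $X^*\iota(z)X=\omega_\phi(z)1$ for all $z$. Theorem (3.3) gives an
$A\in\cR(O_{\rm A})$ with $\omega(|A-X|^2)<\epsilon^2/4$ on $\cS$. Put $K=A/\|A\|$.

For $\omega\in\cS$, let $\xi=\pi_\omega(A)\Omega_\omega$ and
$\zeta=\pi_\omega(X)\Omega_\omega$. Then $\|\zeta\|=1$ and
$\|\xi-\zeta\|<\epsilon/2$. Hence $\omega(K^*K)\ge p:=(2\|A\|)^{-2}$. By locality,
$T(x)S(y)=K^*\iota(x\otimes y)K$. So in the representation $\pi_\omega\circ\iota$
the vector $\xi/\|\xi\|$ induces $\omega^{T,S}$, while $\zeta$ induces
$\omega_\phi$. The norm distance of the two vector states is at most
$2\,{\rm dist}(\zeta,\bC\xi)<\epsilon$. Embeddings $\tau,\sigma$ exist by Section 2,
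which gives the last assertion.
\end{proof}

Combining the two halves of the paper, we arrive at the announced criterion. Recall
that $\cD(w)$ consists of the density matrix states with
$\tr(\rho\,e^{w(H)})<\infty$.

\no{5.3}{\bf Theorem} {\it Assume the split property, and let $w$ be a concave
weight. The following statements are equivalent.
\begin{itemize}
\item[\rm(i)] $\int_1^\infty w(E)E^{-2}\,dE=\infty$.
\item[\rm(ii)] Every state in $\cD(w)$ has the Reeh-Schlieder property.
\item[\rm(iii)] Every state in $\cD(w)$ is 1-distillable on every pair of causally
separated regions.
\item[\rm(iv)] There is a pair of double cones with causally separated closures on
which no vector state in $\cD(w)$ is a product state.
\end{itemize}
If the compactness condition {\rm h)} holds as well, they are also equivalent to:
\begin{itemize}
\item[\rm(v)] For every $C\ge1$, the set $\cD(w,C)$ is universally 1-distillable on
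every pair of causally separated regions.
\end{itemize}}

\begin{proof}
(i)$\Rightarrow$(ii) follows from (2.4) and Proposition (3.2). The implication
(ii)$\Rightarrow$(iii) is that of \cite{VW}. It also follows from the proof of
Theorem (5.2), since for a single state the Reeh-Schlieder property supplies $A$.

For (iii)$\Rightarrow$(iv), note that $\omega^{T,S}$ is a product state whenever
$\omega$ is one. Its overlap with the singlet is then at most $1/2$.

To prove (iv)$\Rightarrow$(i), suppose that $I(w)<\infty$. Let $O_{\rm A},O_{\rm B}$
be any double cones with causally separated closures. There is a double cone
$\hat O\Supset O_{\rm A}$ causally separated from $O_{\rm B}$, so that
$\cR(O_{\rm B})\subset\cR(\hat O)'$. Theorem (4.1) yields a vector state in $\cD(w)$
which is a product state on the pair. So (iv) fails.

Finally, (i) forces $w$ to be unbounded. Under h), statement (v) then follows from
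(2.4), (2.6) and Theorem (5.2). The implication (v)$\Rightarrow$(iii) is obvious.
\end{proof}

We close with some comments on the scope of these results.

\no{5.4} Theorem (5.2) contains Theorem (4.3) of \cite{V}. Take for $\cS$ a single
state: the vacuum, or any vector state from the dense set $\dom e^{w(H)}$ with
$I(w)=\infty$. Neither g) nor h) is needed for this.

Under h), one may instead take all states of energy at most $E$. By (2.5) and (2.6)
one may add any uniformly normal family of KMS states of bounded temperature. A
single filter then serves all of them. Bob applies no filter, and one classical bit
from Alice suffices. Thermal states which are not locally normal are covered by
\cite{VW,Ja} but not by our argument.

\no{5.5} Theorem (5.3) leaves no intermediate regime. As soon as a concave energy
condition admits one state that is not 1-distillable, it admits exact product
vectors, for double cones at every positive spacelike distance. The weights which
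equal $E/\log E$ or $E/(\log E\,\log\log E)$ at large $E$ lie on the distillable
side. The weights $E/(\log E)^{1+\gamma}$ with $\gamma>0$, and $E^\nu$ with
$0<\nu<1$, lie on the other side.

\no{5.6} Distillation from unknown states has recently been studied for many
identical copies of a finite-dimensional system, where optimal rates can be attained
\cite{TMGL,TWMAH}. Theorem (5.2) is of a different kind. It concerns one copy of an
unknown state from an infinite-dimensional family, and it makes no statement about
rates.

\no{5.7} Two matters remain open. Our proofs give no numerical bounds, either for
the probability $p$ in Theorem (5.2) or for the energy of $\Psi$ in Theorem (4.1).
Moreover, the sufficiency of $I(w)=\infty$ holds for all non-decreasing weights,
whereas our converse uses concavity. We have not decided the case of a weight with
$I(w)<\infty$ all of whose concave majorants have a divergent integral.

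\end{document}
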